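\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\begin{document}

\title{What Fixes the $\hbar$ Correction in Entropic Gravity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum corrections to the entropic force are usually obtained by postulating a corrected entropy-area law, such as the one suggested by the generalized uncertainty principle (GUP). Can they be calculated from the entanglement of the vacuum instead? We first show that in a relativistic quantum field theory, which may be massive and interacting, the conditional mutual information between two points of a planar screen is a Bessel transform of the spin-2 spectral density of the stress tensor. This extends the formula of Faulkner, Leigh and Parrikar beyond conformal theories. Next we show that the Clausius relation turns this information into an $\hbar$ correction to the gravitational time delay, which agrees with the vacuum polarization result at every impact parameter. We then obtain the force law, to first order in $G\hbar$ and exactly in the masses and couplings of the matter fields, in terms of two correlation functions of the screen. The correction has no free parameter, is attractive, and obeys a sharp lower bound set by entanglement. It does not contain the logarithm predicted by GUP, and it cannot be inferred from the entropy of a spherical screen as a function of its area. Graviton loops are not included.
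\end{abstract}

\maketitle

\section{Introduction}

A black hole carries an entropy proportional to its area \cite{Bekenstein}, and so does the vacuum of a quantum field when it is restricted to one side of a surface \cite{Srednicki}. Susskind and Uglum argued that the two facts are related, the divergence of the entanglement entropy being the renormalization of $1/4G$ \cite{SU}. Jacobson ran the argument backwards and obtained the Einstein equations from the area law and the Clausius relation \cite{Jacobson}. Verlinde then proposed that Newton's force is itself an entropic force \cite{Verlinde}.

In these derivations $\hbar$ enters both the temperature and the entropy, and drops out of their product. Chen and Wang \cite{CW} asked where it has gone. They identified the entropy of the screen with entanglement entropy, and observed that the cancellation fails once this entropy departs from the area law. Using the black hole entropy implied by GUP, they found
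\begin{align}
F=F_N\left[1+\alpha(2-\log\alpha)+\dots\right],\qquad \alpha=\frac{L_p^2}{R^2},
\label{CW}
\end{align}
where $F_N=-GMm/R^2$ and $L_p$ is the Planck length. The entanglement entropy was assumed to have the GUP form and was not calculated. Related proposals are discussed in section IV.

Here we calculate it. What governs the force turns out to be the entropy needed to put a ripple on the screen. For conformal theories Faulkner, Leigh and Parrikar found its nonlocal part \cite{FLP}, and remarked that an extension to general relativistic theories should be possible. Such an extension is needed for any realistic matter sector, and to our knowledge it has not been given. Our results are this extension, Eq.~(\ref{main}), and the time delay and force law that follow from it, Eqs.~(\ref{bilap}) and (\ref{force}).

In section II we state our assumptions and express the gravitational time delay through the entropy of a rippled screen. In section III we calculate this entropy and check it against three independent results. In section IV we review earlier approaches and derive the corrected delay and force. Section V discusses the scope of the results. We use signature $(-,+,\dots,+)$ and set $\hbar$, $k_B$ and the speed of light to one, restoring $L_p^2=G\hbar$ in the final formulas.

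\section{Entropic Derivation of Classical Gravity}

\subsection{Entanglement entropy of a screen}

Let $z=(t,x,y)$ denote a point of $d$-dimensional Minkowski space, with $y\in\mathbb{R}^n$ and $n=d-2$. Gravity will be discussed for $d=4$. The field theory results hold for $d\geq4$, and for $d=3$ if parity is conserved. The screen is the plane $t=x=0$. We displace it by a small normal vector $\zeta^a(y)$, $a=t,x$, and write $S[\zeta]$ for the vacuum entanglement entropy of the region on its right.

We consider a unitary theory with a Poincar\'e invariant vacuum and a conserved symmetric stress tensor. As is standard in this subject \cite{FLP,FLPW}, we assume that the regulated entropy can be expanded to second order in $\zeta$, that its dependence on the regulator is local on the screen, and that displacements of the fields are generated by the stress tensor.

Two published results will be used. The first is the first law of entanglement \cite{Blanco}: to first order in a change of state, $\delta S=\delta\langle H\rangle$, where $H$ is minus the logarithm of the reduced density matrix of the vacuum. The second concerns a displacement $\zeta=V(y)\ell$ along the null vector $\ell=\partial_t+\partial_x$. In this case, up to a constant,
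\begin{align}
H[V]=2\pi\int d^ny\int_{V(y)}^\infty d\lambda\,\big(\lambda-V(y)\big)\,T_{\ell\ell}(\lambda,\lambda,y),
\label{modular}
\end{align}
with $T_{\ell\ell}=T_{\mu\nu}\ell^\mu\ell^\nu$ \cite{Wall,FLPW,CTT}. We need it only to first order in $V$, which is the order established for general relativistic theories in Ref.~\cite{FLPW}.

Boost invariance allows the tensors $\eta_{ab}$ and $\epsilon_{ab}$ in the second variation of $S$. The coefficient of $\epsilon_{ab}$ would have to be odd in $y-y'$, which is excluded by rotations of the screen (by parity for $d=3$). For two displacements with disjoint supports we therefore have, at bilinear order,
\begin{align}
&S[\zeta]+S[\zeta']-S[\zeta+\zeta']-S[0]\notag\\
&\qquad=\int d^ny\,d^ny'\;\I(|y-y'|)\,\zeta(y)\cdot\zeta'(y').
\label{defI}
\end{align}
The local regulator terms cancel on the left. The function $\I$ is known as the entanglement density \cite{density,FLP}. If the displacements attach two small bumps to the half-space, the left side is the mutual information of the bumps conditioned on the half-space. Strong subadditivity then gives $\I\geq0$.

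The total entropy $S_{\rm gen}$ of the screen is $S$ plus the local geometric terms, led by the bare area term, that make it finite \cite{SU}. Its quadratic part is
\begin{align}
\delta S_{\rm gen}=\frac12\int\frac{d^nk}{(2\pi)^n}\,\Gamma(k)\,\zeta(k)\cdot\zeta(-k).
\label{defGamma}
\end{align}
We call $\Gamma$ the stiffness of the screen. At separated points its Fourier transform is $-\I$. Translation invariance gives $\Gamma(0)=0$. The area law $S_{\rm gen}=A/4G$, with $G$ the measured Newton constant, says that $\Gamma\simeq k^2/4G$ at long wavelengths.

\subsection{Entropic gravity with a planar screen}

\subsubsection{The system}

Put a mass $M$ at rest at the origin, and let the screen move past it at the speed of light in the $x$ direction. We work to first order in $M$. We choose the light sheet swept out by the screen to become the plane $x=t$ in the far future.

Far from the mass spacetime is flat and the fields are in their vacuum. Long before the encounter the sheet is therefore a surface $x-t=U(y)$ in flat space. The ray at $y$ starts ahead by $U(y)$ and ends level, so its time delay is $\Delta t(y)=U(y)$. The gradient of $\Delta t$ is the deflection angle, and its additive constant plays no role.

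\subsubsection{Temperature and heat}

With respect to boosts the vacuum is thermal, at the Unruh temperature $1/2\pi$. The heat carried across the sheet is the boost energy of the source. Our entropic postulate is the Clausius relation \cite{Jacobson}: the entropy of a cut $\lambda=V(y)$ of the sheet falls short of its final value by the heat still to cross, divided by the temperature. That is,
\begin{align}
S_{\rm gen}[V]=S_\infty-2\pi\int d^2y\int_V^\infty d\lambda\,(\lambda-V)\,T^{\rm src}_{\ell\ell}.
\label{clausius}
\end{align}
No equipartition rule or counting of bits is needed.

\subsubsection{Variation of the entropy}

For our source $\int d\lambda\,T^{\rm src}_{\ell\ell}=M\delta^2(y)$. On a cut that precedes the mass, Eq.~(\ref{clausius}) gives
\begin{align}
\frac{\delta S_{\rm gen}}{\delta V(y)}=2\pi M\,\delta^2(y).
\end{align}
This is a local form of Verlinde's rule $\Delta S=2\pi M\Delta x$.

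The same variation can be read from Eq.~(\ref{defGamma}). A very early cut is a plane in flat space displaced by $\zeta=U\partial_x+V\ell$. Since $\ell\cdot\ell=0$ and $\ell\cdot\partial_x=1$, the variation with respect to $V$ is $\Gamma U$. Equating the two expressions, we find
\begin{align}
\Delta t(k)=\frac{2\pi M}{\Gamma(k)}.
\label{delay}
\end{align}

For the pure area law this is $\Delta t=-4GM\log b+{\rm const}$ at impact parameter $b=|y|$. We recognize the Shapiro delay, or the shift of Dray and 't~Hooft \cite{DtH}, with Einstein's deflection angle $4GM/b$. In ordinary units the numerator of Eq.~(\ref{delay}) is $2\pi M/\hbar$ and the denominator is $k^2/4G\hbar$, which is the familiar cancellation. To go beyond it we need the rest of $\Gamma$, and hence $\I$.

\section{Entanglement Density beyond Conformal Invariance}

\subsection{Spectral representation}

The connected two-point function of the stress tensor has the form \cite{CFL}
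\begin{align}
\langle T_{\mu\nu}(z')T_{\rho\sigma}(z)\rangle
=\sum_{j=0,2}\int ds\,\rho_j(s)\,P^{(j)}_{\mu\nu\rho\sigma}\,\Delta^+_s(z'-z).
\label{KL}
\end{align}
Here $\Delta_s^+$ is the Wightman function of a free scalar of mass $\sqrt s$, and
\begin{align}
P^{(0)}_{\mu\nu\rho\sigma}&=\frac{\theta_{\mu\nu}\theta_{\rho\sigma}}{d-1},\qquad
\theta_{\mu\nu}=\eta_{\mu\nu}-\frac{\partial_\mu\partial_\nu}{s},\notag\\
P^{(2)}_{\mu\nu\rho\sigma}&=\tfrac12\left(\theta_{\mu\rho}\theta_{\nu\sigma}+\theta_{\mu\sigma}\theta_{\nu\rho}\right)-P^{(0)}_{\mu\nu\rho\sigma}.
\label{proj}
\end{align}
The spin-0 and spin-2 densities $\rho_j$ are nonnegative and polynomially bounded. We assume that
\begin{align}
\int_0^1\frac{ds}{s^2}\,\rho_j(s)<\infty,
\label{IR}
\end{align}
with no weight concentrated at $s=0$. Physically, the matter neither produces an infrared divergence in $1/G$ nor mediates a new $1/R$ potential.

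\subsection{From the entropy to a commutator}

A direct expansion of $S$ to second order involves three-point functions of the stress tensor \cite{FLP}, which are not known in a general theory. We avoid them by choosing one displacement in Eq.~(\ref{defI}) to be spatial and the other null:
\begin{align}
\zeta=X(y)\,\partial_x,\qquad \zeta'=V(y)\,\ell .
\end{align}
The functions $X$ and $V$ are smooth, and their compact supports are separated by a distance $b_0>0$. The null displacement will be handled by Eq.~(\ref{modular}), and the spatial one by the first law.

Let $\chi(x)$ be smooth, compactly supported, and equal to one near $x=0$. Define
\begin{align}
Q=\int dx\,d^ny\;\chi(x)X(y)\,T^{tx}(0,x,y).
\end{align}
For small $V$ there is a Cauchy surface that contains the screen displaced by $\zeta'$ and coincides with $t=0$ near the support of $Q$. On this surface $Q$ generates the flow of $\chi X\partial_x$, which carries the screen $\zeta'$ to the screen $\zeta+\zeta'$.

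Moving the region forwards is the same as moving the state backwards. Thus $S[\zeta+\zeta']$ is the entropy of the state $e^{iQ}|0\rangle$ across the screen $\zeta'$. The flow also moves the regulator, but this produces only terms local on the support of $X$, which do not depend on $V$. Apart from those terms, the first law gives, to first order in $X$,
\begin{align}
S[\zeta+\zeta']-S[\zeta']=i\big\langle\big[H[V],Q\big]\big\rangle .
\label{firstlaw}
\end{align}

We subtract the same equation at $V=0$, which removes the regulator terms. By Eq.~(\ref{modular}), to first order in $V$,
\begin{align}
H[V]-H[0]&=-2\pi\int d^ny'\,V(y')\,\E(y'),\notag\\
\E(y')&=\int_0^\infty d\lambda\,T_{\ell\ell}(\lambda,\lambda,y').
\end{align}
Comparison with Eq.~(\ref{defI}) yields, for $y'$ away from the support of $X$,
\begin{align}
\int d^ny\;\I(|y-y'|)\,X(y)=2\pi i\,\big\langle[\E(y'),Q]\big\rangle .
\label{comm}
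\end{align}
Only a two-point function remains.

In some theories $H$ may also contain a local operator on the screen, such as $\phi^2$ for a scalar \cite{RS,CMT}. This does not affect Eq.~(\ref{comm}). The variation of such an operator with $V$ is localized at spacelike separation from $Q$, and so commutes with it.

\subsection{Evaluation of the commutator}

By translation invariance we set $y'=0$, so that $|y|\geq b_0$ on the support of $X$. We define the integral in $\E$ with a factor $e^{-\epsilon\lambda}$ and let $\epsilon\to0^+$ at the end. This agrees with the ordinary integral whenever the latter converges. The commutator of $T_{\ell\ell}$ with $Q$ vanishes near $\lambda=0$ by causality. The damping factor on the half-line therefore acts as a smooth test function, and Eq.~(\ref{KL}) may be applied one mass at a time.

In $i$ times the commutator, $\Delta_s^+$ is replaced by $G_s^{\rm ret}-G_s^{\rm adv}$, where both Green functions invert $-\Box+s$. Let $z$ be spacelike to the origin. No point $\lambda\ell$ with $\lambda>0$ lies in the causal past of $z$, since the origin would then lie there too. Likewise no point with $\lambda<0$ lies in its causal future. Hence
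\begin{align}
W(z)&\equiv\int_0^\infty d\lambda\,e^{-\epsilon\lambda}\,(G_s^{\rm ret}-G_s^{\rm adv})(\lambda\ell-z)\notag\\
&=\int_{-\infty}^\infty d\lambda\,e^{-\epsilon\lambda}\,G_s^{\rm ret}(\lambda\ell-z).
\end{align}

Put $u=x-t$ and $w=2\lambda-t-x$. After a Fourier transform in $y$, the retarded function is $\frac12J_0(\omega\sqrt{uw})$ for $u,w>0$ and zero otherwise, with $\omega^2=s+k^2$. We use
\begin{align}
\int_0^\infty dw\,e^{-\epsilon w/2}J_0(\omega\sqrt{uw})=\frac2\epsilon\,e^{-\omega^2u/2\epsilon}
\end{align}
and transform back to $y$. The result is
\begin{align}
W(z)=\frac{e^{-\epsilon(t+x)/2}}{2\epsilon}\;q_s\!\left(\frac{x-t}{2\epsilon},\,y\right),
\label{W}
\end{align}
where $q_s$ is the heat kernel
\begin{align}
q_s(\tau,y)=(4\pi\tau)^{-n/2}\,e^{-s\tau-y^2/4\tau}
\end{align}
for $\tau>0$, and vanishes for $\tau\leq0$. For $|y|\geq b_0$ it is smooth in $\tau$, including at $\tau=0$. Its integral
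\begin{align}
g_s(|y|)=\int_0^\infty d\tau\,q_s(\tau,y)
\end{align}
is the Green function of $-\nabla_y^2+s$ on the screen.

The operators (\ref{proj}) are even in derivatives, so we may let them act on $z$. Equation~(\ref{W}) shows that $\ell\cdot\partial\,W=-\epsilon W$. On $W$ we therefore have
\begin{align}
P^{(0)}_{\ell\ell\rho\sigma}&=-\frac{\epsilon^2\,\theta_{\rho\sigma}}{(d-1)s},\notag\\
P^{(2)}_{\ell\ell\rho\sigma}&=\Big(\ell_\rho+\frac{\epsilon\partial_\rho}{s}\Big)\Big(\ell_\sigma+\frac{\epsilon\partial_\sigma}{s}\Big)-P^{(0)}_{\ell\ell\rho\sigma}.
\label{projW}
\end{align}
The only term without a factor of $\epsilon$ is $\ell_\rho\ell_\sigma$, and $\ell^t\ell^x=1$. Setting $t=0$ and $x=2\epsilon\tau$, we find that it contributes to $i\langle[\E,Q]\rangle$ the amount
\begin{align}
\int ds\,\rho_2\int d^ny\,X(y)\int_0^\infty d\tau\,\chi(2\epsilon\tau)\,e^{-\epsilon^2\tau}q_s(\tau,y).
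\label{lead}
\end{align}
The function $g_s(b_0)$ falls exponentially in $\sqrt s$ at large $s$, and is at most of order $s^{-1/2}$ at small $s$. Thus $\int ds\,\rho_2\,g_s(b_0)$ is finite. By dominated convergence, (\ref{lead}) tends to $\int ds\,\rho_2\int d^ny\,Xg_s$.

It remains to show that the other terms vanish. In each of them we replace $\partial_t$ by $-\epsilon-\partial_x$ and move the $x$ derivatives onto $\chi$. Up to a constant, every resulting term has the form (\ref{lead}) with two changes. The density $\rho_2$ becomes $\epsilon^ps^{-r}\rho_j$, with $p\geq1$ and $r=1$ or $2$, and $\chi$ may be replaced by one of its derivatives. We split the $s$ integral at $s=1$.

For $s\geq1$ such a term is bounded by a constant times $\epsilon\int_1^\infty ds\,\rho_j\,g_s(b_0)$. For $s\leq1$ we use that $q_s\leq C\tau^{-1/2}$ when $|y|\geq b_0$, and that the support of $\chi$ restricts $\tau$ to $\tau\leq C'/\epsilon$. This part is then bounded by a constant times $\epsilon^{1/2}\int_0^1ds\,\rho_j/s^2$, which is finite by Eq.~(\ref{IR}). Both bounds vanish as $\epsilon\to0$.

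Since $X$ is arbitrary, Eq.~(\ref{comm}) now gives, for all $b>0$,
\begin{align}
\boxed{\;\I(b)=2\pi\int_0^\infty ds\,\rho_2(s)\,g_s(b).\;}
\label{main}
\end{align}
The spin-0 density has dropped out. In four dimensions $g_s=K_0(\sqrt s\,b)/2\pi$, so that
\begin{align}
\I(b)=\int_0^\infty ds\,\rho_2(s)\,K_0(\sqrt s\,b).
\label{main4}
\end{align}

\subsection{Stiffness of the screen}

Define
\begin{align}
\Pi_j(k)=k^4\int_0^\infty\frac{ds}{s^2}\,\frac{\rho_j(s)}{s+k^2}.
\label{Pi}
\end{align}
If the integral diverges at large $s$, we subtract there the first Taylor terms of $1/(s+k^2)$ in $k^2$. Thus $\Pi_j$ is defined up to $k^4$ times a polynomial in $k^2$. We call such additions contact terms.

The Fourier transform of $g_s$ is $1/(s+k^2)$, which differs from $k^4/s^2(s+k^2)$ by a polynomial. By Eq.~(\ref{main}), $\Gamma+2\pi\Pi_2$ is then the transform of a distribution supported at $y=0$, and so is a polynomial in $k^2$. Equation~(\ref{IR}) implies $\Pi_2/k^2\to0$ as $k\to0$. The first two coefficients of the polynomial are therefore fixed by $\Gamma(0)=0$ and by the area law. Up to contact terms,
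\begin{align}
\Gamma(k)=\frac{k^2}{4G}-2\pi\,\Pi_2(k).
\label{Gamma}
\end{align}

Two properties of the vacuum also follow from Eq.~(\ref{main4}), because $\rho_2\geq0$ and $K_0(\xi)=\int_0^\infty d\vartheta\,e^{-\xi\cosh\vartheta}$. First, $(-d/db)^p\I\geq0$ for every $p$, and strong subadditivity is only the case $p=0$. Second, if the support of $\rho_2$ begins at $s=m_2^2$, then $-b^{-1}\log\I\to m_2$ at large $b$. The range of the entanglement density is set by the lightest spin-2 state created by the stress tensor, even when lighter scalars exist.

For a free field of mass $m_f$ in four dimensions, let $\beta=(1-4m_f^2/s)^{1/2}$. The densities above threshold, for a real scalar and a Dirac field, are \cite{CFL,RS}
\begin{align}
\rho_2^{\rm S}=\frac{s^2\beta^5}{960\pi^2},\qquad
\rho_2^{\rm D}=\frac{s^2\beta^3(5-2\beta^2)}{480\pi^2}.
\end{align}
We substitute $\sqrt s=2m_f\cosh\vartheta$ and use the integral $2\int_0^\infty d\vartheta\,K_0(2\xi\cosh\vartheta)\cosh2p\vartheta=K_p(\xi)^2$. This gives
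\begin{align}
\I^{\rm S}&=\frac{m_f^6}{480\pi^2}\left(K_3^2-6K_2^2+15K_1^2-10K_0^2\right),\notag\\
\I^{\rm D}&=\frac{m_f^6}{240\pi^2}\left(3K_3^2+2K_2^2-35K_1^2+30K_0^2\right),
\end{align}
with all Bessel functions evaluated at $m_fb$.

\subsection{Three checks}

\emph{Conformal theories.} In four dimensions $\rho_2=cs^2/8\pi^2$, where $c=\pi^4C_T/40$ is the Weyl anomaly coefficient, equal to $1/120$ for a real scalar. Since $\int ds\,s^2K_0(\sqrt s\,b)=128/b^6$, we get
\begin{align}
\I=\frac{16c}{\pi^2b^6}=\frac{2\pi^2C_T}{5\,b^6}.
\end{align}
This is the result of Ref.~\cite{FLP} for $d=4$.

\emph{Massive fields in three dimensions.} A ripple has curvature $\kappa\simeq X''$. In a gapped theory, the $k^4$ term of $-2\pi\Pi_2$ then contributes
\begin{align}
\delta S=-\pi\int\frac{ds}{s^3}\,\rho_2(s)\int dy\,\kappa^2 .
\label{sumrule}
\end{align}
For a scalar $\rho_2=s^{3/2}\beta^4/256\pi$, and for a two-component Dirac field $\rho_2=s^{3/2}\beta^2(2-\beta^2)/128\pi$ \cite{CFL,RS}. The coefficients of $\int\kappa^2$ are $-1/(480m_f)$ and $-3/(480m_f)$. Both agree with the values obtained by dimensional reduction in Ref.~\cite{KNPS}.

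\emph{Holographic flows.} Take Einstein gravity coupled to scalars in five dimensions, with a domain wall metric $\Omega(r)^2(dr^2+\eta_{\mu\nu}dz^\mu dz^\nu)$. For a surface $x=X(r,y)$ the Ryu--Takayanagi entropy \cite{RT} has the quadratic part $(8G_5)^{-1}\int\Omega^3(\partial X)^2$. A transverse traceless mode $h_{12}=\varphi$ has the Euclidean action $(32\pi G_5)^{-1}\int\Omega^3(\partial\varphi)^2$.

The two variational problems are identical, and the first functional is $4\pi$ times the second. On shell the first is $\frac12\Gamma|X|^2$. The second is $-\frac12\langle T_{12}T_{12}\rangle|\varphi|^2=-\frac14\Pi_2|\varphi|^2$. Hence $\Gamma=-2\pi\Pi_2$ up to a polynomial, for every $k$ and every warp factor, as Eq.~(\ref{Gamma}) requires.

\section{Quantum Corrections to the Entropic Force}

\subsection{Earlier approaches}

Most entropic corrections start from a chosen function $S(A)$. Modesto and Randono \cite{Modesto} noted that a logarithmic term in $S(A)$ gives a correction with the same power of $R$ as perturbative quantum gravity. Chen and Wang \cite{CW} corrected the temperature as well, and obtained Eq.~(\ref{CW}). Other choices were studied in Refs.~\cite{others}, and Jusufi and Anand \cite{JA} have recently associated a running Newton constant with a general entropy function. In all these cases the correction is determined by the function that was chosen.

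In field theory, the correction due to massless matter goes back to Duff \cite{Duff}. Massive free fields were treated in Refs.~\cite{massive} and gravitons in Refs.~\cite{Donoghue}. That matter loops add a superposition of Yukawa potentials, as in Eq.~(\ref{Phi}) below, is standard. These calculations make no use of entropy.

The two subjects are known to meet at zero momentum. There the area term in the entropy of a flat screen is given by the Adler--Zee sum rule for $1/4G$ \cite{RS,CMT}. Reference~\cite{RS} also gives spectral sum rules for the terms linear in a background curvature. Equation~(\ref{Gamma}) supplies the whole momentum dependence, which is what the force at a finite distance requires.

\subsection{The time delay}

We insert Eq.~(\ref{Gamma}) into the entropic relation (\ref{delay}):
\begin{align}
\Delta t(k)=\frac{8\pi GM}{k^2-8\pi G\,\Pi_2(k)}.
\label{delayk}
\end{align}
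The first-order correction is $64\pi^2G^2M\,\Pi_2/k^4$. Contact terms add a polynomial to it, and so have no effect at $b>0$. To this order, and up to a constant,
\begin{align}
\Delta t=-4GM\log b+32\pi GML_p^2\int\frac{ds}{s^2}\,\rho_2\,K_0(\sqrt s\,b).
\end{align}
The two-dimensional Laplacian annihilates $\log b$ and multiplies $K_0(\sqrt s\,b)$ by $s$. Applying it twice and using Eq.~(\ref{main4}), we obtain
\begin{align}
\boxed{\;\nabla^4\Delta t(b)=32\pi GM\,L_p^2\;\I(b).\;}
\label{bilap}
\end{align}
The delay of a ray passing at distance $b$ from a mass thus measures the conditional mutual information of the vacuum across the distance $b$. No gravitational field equation has been used.

\subsection{The force law}

Write the static metric as $-(1+2\Phi)dt^2+(1-2\Psi)d\mathbf{x}^2$. Light responds to $\Phi+\Psi$ and a slow particle to $\Phi$, so one more relation is needed. We obtain it by imposing Eq.~(\ref{clausius}) on cuts near the mass as well.

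This step is known \cite{Jacobson,SVR}. One varies twice with respect to $V$, using the Raychaudhuri equation for the area, and the first law with Eq.~(\ref{modular}) for the matter entropy. The result is $R_{\ell\ell}=8\pi G(T^{\rm src}+\langle T\rangle)_{\ell\ell}$ for every null $\ell$. With the Bianchi identity and a vanishing cosmological constant, this is the linearized semiclassical Einstein equation.

The response of $\langle T\rangle$ to a metric perturbation $h$ is fixed by the commutator (\ref{KL}), up to conserved local terms. These renormalize the cosmological constant and $G$, or are contact terms. For static fields the Kubo formula gives
\begin{align}
\langle T\rangle=\tfrac12\big(\Pi_2P^{(2)}+\Pi_0P^{(0)}\big)h,
\end{align}
where now $\theta_{\mu\nu}=\eta_{\mu\nu}-k_\mu k_\nu/k^2$. Indeed $k^4P^{(j)}/s^2$ is a polynomial in $k_\mu$ that equals the operator (\ref{proj}) on the mass shell $k^2=-s$. The linearized Einstein tensor is $\frac12k^2(P^{(2)}-2P^{(0)})h$. Solving in each spin sector, we find
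\begin{align}
h&=\frac{16\pi}{k^2}\Big(G_2P^{(2)}-\tfrac12G_0P^{(0)}\Big)T^{\rm src},\notag\\
\frac1{G_2}&=\frac1G-\frac{8\pi\Pi_2}{k^2},\qquad
\frac1{G_0}=\frac1G+\frac{4\pi\Pi_0}{k^2}.
\end{align}
For a point mass this means
\begin{align}
\Phi=-\frac{4\pi M}{3k^2}(4G_2-G_0),\qquad \Phi+\Psi=-\frac{8\pi M}{k^2}G_2 .
\label{pot}
\end{align}

The delay $-\int dx\,(\Phi+\Psi)$ computed from Eq.~(\ref{pot}) coincides with Eq.~(\ref{delayk}). Equivalently, up to contact terms,
\begin{align}
\Gamma(k)=\frac{k^2}{4G_2(k)}.
\label{SUk}
\end{align}
The left side is an entropy in flat space, and the right side is the inverse graviton propagator dressed by matter. The relation of Susskind and Uglum thus extends to finite wave number, with $G$ replaced by the running coupling of the spin-2 channel.

To first order in $L_p^2$ and for $R>0$, Eq.~(\ref{pot}) gives
\begin{align}
\Phi=-\frac{GM}{R}\bigg[1+\frac{4\pi L_p^2}{3}\int\frac{ds}{s^2}\,(8\rho_2+\rho_0)\,e^{-\sqrt sR}\bigg].
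\label{Phi}
\end{align}
We now eliminate the spectral densities in favor of properties of the screen. For $\rho_2$ we have Eq.~(\ref{main4}). For $\rho_0$ we use the correlation between $H[0]$ and the trace of the stress tensor at proper distance $b$ from the screen,
\begin{align}
\C(b)\equiv-\big\langle H[0]\,T^\mu{}_\mu(b)\big\rangle=\int\frac{ds}{s}\,\rho_0\,K_0(\sqrt s\,b).
\end{align}
This is Eq.~(3.12) of Ref.~\cite{RS} in our normalization. Since the reduced state is $e^{-H[0]}$, $\C$ is the response of $-\langle T^\mu{}_\mu\rangle$ to a fractional change of the Unruh temperature.

For a radial function $f$ on the plane, define
\begin{align}
\sigma_R[f]=\frac12\int_{|y_1|>R}d^2y\;(y_1^2-R^2)\,f(|y|).
\label{sigma}
\end{align}
Using $\int dy_2\,K_0(\sqrt s\,|y|)=\pi e^{-\sqrt s|y_1|}/\sqrt s$ and then integrating over $y_1$, we get
\begin{align}
\sigma_R\big[K_0(\sqrt s\,\cdot)\big]=\frac{2\pi}{s^2}\,(1+\sqrt sR)\,e^{-\sqrt sR}.
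\label{sigmaK}
\end{align}
The factor $(1+\sqrt sR)e^{-\sqrt sR}$ is exactly the one produced by differentiating a Yukawa potential. Also $\nabla^2\C=\int ds\,\rho_0K_0(\sqrt s\,b)$. All integrands are nonnegative, so the order of integration can be exchanged, and $F=-m\,\partial_R\Phi$ becomes
\begin{align}
\boxed{\;F=F_N\Big\{1+\tfrac{16}{3}L_p^2\,\sigma_R[\I]+\tfrac23L_p^2\,\sigma_R[\nabla^2\C]\Big\}.\;}
\label{force}
\end{align}

This is the force law that replaces Eq.~(\ref{CW}). Its first correction has a simple meaning. The nonlocal entropy of a spatial ripple can be written as $\frac14\iint\I\,[X(y)-X(y')]^2$. For slowly varying $X$ this is formally $\sigma_0[\I]$ times the change in area. Thus $\sigma_R[\I]$ is an entropy per unit area from which all pairs of points closer than $R$ have been removed.

\subsection{Comparison with the GUP force law}

\emph{Sign.} Equation~(\ref{sigmaK}) and $\rho_0\geq0$ show that the last term of Eq.~(\ref{force}) is nonnegative. Together with strong subadditivity this gives
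\begin{align}
\frac{F}{F_N}-1\;\geq\;\frac{16}{3}L_p^2\,\sigma_R[\I]\;\geq\;0 .
\end{align}
The first inequality is saturated if and only if $\rho_0=0$. The term in $\C$ cannot in general be expressed through $\I$. For example, a massless scalar with curvature coupling $\xi$ has the same $\I$ for every $\xi$, whereas $\rho_0=(1-6\xi)^2s^2/96\pi^2$.

\emph{Large distances.} Suppose that $\rho_j/s^2$ has a finite limit $r_j$ as $s\to0$, as it does when the theory is gapped or flows to a free or conformal fixed point. Rescaling $s$ by $R^{-2}$ in Eq.~(\ref{force}), we find
\begin{align}
F=F_N\left[1+8\pi(8r_2+r_0)\,\alpha+o(\alpha)\right].
\label{largeR}
\end{align}
For a conformal theory the coefficient of $\alpha$ is $8c/\pi$, which is Duff's result \cite{Duff}. For the photon it is $4/5\pi$. There is no term $\alpha\log\alpha$. The graviton loop does not supply one, since it too is a pure multiple of $\alpha$ \cite{Donoghue}. The leading correction in Eq.~(\ref{CW}) therefore cannot come from the entanglement of any such matter.

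\emph{Dependence on the area.} Consider $N_S$ conformal scalars and $N_D$ massless Dirac fields, so that the correction to the force is proportional to $120c=N_S+6N_D$. The logarithmic term in the entropy of a round sphere in flat space is proportional to $N_S+11N_D$ \cite{Solodukhin}. Eleven scalars and one Dirac field thus give the same $S(A)$ at the same measured $G$, but their corrections to the force are in the ratio $11:6$.

If the entropy of a Schwarzschild black hole is used instead, the matter contribution to the logarithm is proportional to $2N_S+7N_D$ \cite{Sen}. Seven scalars and two Dirac fields then give the same $S(A)$, with corrections in the ratio $7:12$. In both cases the additive constants in $S$ can be made equal by a Gauss--Bonnet term, which exerts no force. No rule that takes one of these functions $S(A)$ as its only input can therefore give the order-$\hbar$ force for all matter contents.

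\section{Conclusions and Discussion}

The $\hbar$ that survives in entropic gravity comes from correlations between different points of the screen. An entropy that is a sum of local geometric terms gives a polynomial stiffness, and at first order in $L_p^2$ this changes the force only at $R=0$. We have calculated the nonlocal part without assuming conformal invariance or weak coupling, Eq.~(\ref{main}). It fixes the matter correction to the time delay completely, Eq.~(\ref{bilap}). Together with the thermal response $\C$ it fixes the correction to Newton's law, Eq.~(\ref{force}).

The derivation of Eq.~(\ref{main}) rests on the usual treatment of regulated entropies stated in section II and on the infrared condition (\ref{IR}). We have not attempted an operator-algebraic formulation. The force law is linear in the source and of first order in $G\hbar$, and it assumes that the two bodies couple to the quantum fields only through gravity. Graviton loops add a term of the same order that does not depend on the matter content \cite{Donoghue}. We have not derived that term entropically, because gravitons have no gauge-invariant local stress tensor to which our method could be applied. The constant $G$ remains an input.

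Reference~\cite{CW} suggested that the $\hbar$ correction could be used to test the entropic postulate. Equation~(\ref{SUk}) limits that possibility. When the entropy of the screen is its actual entanglement entropy, the Clausius relation and ordinary quantum field theory predict the same matter correction. A deviation such as Eq.~(\ref{CW}) would require physics outside the assumptions made here.

\end{document}
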